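# The exact modulus of continuity of the critical Liouville quantum gravity metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a function to be a modulus of continuity of the critical ($\gamma=2$) LQG metric. In particular, the optimal logarithmic exponent is $\xi_c/4$, which closes the gap $[\xi_c/4,\,3\xi_c/4]$ left by Ding and Gwynne. We also show that the rescaled modulus converges to a Fréchet law whose random scale is given by the critical LQG area.

## 1. Introduction

Let $h$ be the whole-plane Gaussian free field (GFF) with zero average on the unit circle. Let $D_h$ be the LQG metric with the critical parameter $\xi=\xi_c\approx0.41$, and put $d=2/\xi>1$. For a nonempty bounded open set $U\subset\mathbb C$, define
$$\omega_U(t)=\sup\{D_h(z,w): z,w\in U,\ |z-w|\le e^{-t}\}.$$

### Previous results

Ding and Gwynne [DG1, Theorem 1.7 and Proposition 1.8] proved that almost surely:

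- $\omega_U(t)=O(t^{-\theta})$ for each $\theta<\xi/4$;
- $\omega_U(t)\ge t^{-\theta'}$ for an unbounded set of $t$, for each $\theta'>3\xi/4$.

They left the optimal exponent open [DG1, Remark 1.9], and I know of no later improvement of either bound. They subsequently proved that the metric is unique up to a constant factor [DG2]. Our results therefore cover all the weak LQG metrics considered in [DG1].

For the critical *measure*, a logarithmic modulus was proved in [BKNSW], and Wong [W] recently showed that its exponent is optimal.

### New results

**Theorem A (integral test).** Let $\phi:[1,\infty)\to(0,\infty)$ be nonincreasing, and set
$$I(\phi)=\int_1^\infty \frac{dt}{t^{3/2}\,\phi(t)^{2/\xi}}.$$
Almost surely,
$$\limsup_{t\to\infty}\frac{\omega_U(t)}{\phi(t)}=\begin{cases}0&\text{if } I(\phi)<\infty,\\ \infty&\text{if } I(\phi)=\infty.\end{cases}$$

For example, consider the bound
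$$D_h(z,w)\le C\Big(\log\frac1{|z-w|}\Big)^{-\xi/4}\Big(\log\log\frac1{|z-w|}\Big)^{\beta}\qquad(z,w\in U,\ 0<|z-w|\le e^{-3}).$$
If $\beta>\xi/2$, it holds a.s. with a random finite $C$. If $\beta\le\xi/2$, it a.s. fails for every $C$. This improves both bounds of [DG1], and shows that $\omega_U(t)=O(t^{-\theta})$ if and only if $\theta<\xi/4$.

Let $\mu_h$ be the critical LQG area measure, normalized as in §2.2.

**Theorem B (limit law).** There is a constant $c_*\in(0,\infty)$, independent of $U$, with the following property. If $\partial U$ has zero Lebesgue measure, then for every $x>0$,
$$\lim_{t\to\infty}\mathbb P\big(t^{\xi/4}\omega_U(t)\le x\big)=\mathbb E\exp\big(-c_*\,\mu_h(U)\,x^{-2/\xi}\big).$$
More precisely, $t^{\xi/4}\omega_U(t)$ converges stably to $(c_*\mu_h(U)/\mathbf e)^{\xi/2}$, where $\mathbf e$ is an independent standard exponential variable.

Stable convergence means convergence in law jointly with any fixed random variable. The constant $c_*$ is not explicit. It comes from an exact tail asymptotic $c_*y^{-d}$ for the diameter of a square (Proposition 6).

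### Method and credit

Chaining loops and crossings, and bounding the time a walk spends near a barrier, are ideas from [DG1]. Our statements are suggested by branching random walk: see [HS] for the exponent, [Hu] for an integral test, [M] for the minimum after time $n$, and [AHS] for sums along rays.

Combining a tail estimate with the Seneta–Heyde norming follows [BKNSW], and [W] uses Poisson approximation in that setting. Unlike a measure, the diameter is not additive. We show that its *tail* is almost additive, and then use a renewal argument in the spirit of Goldie [G].

## 2. Setup

Constants $c,C\in(0,\infty)$ may change from line to line. We write $\ell=\log2$.

### 2.1 Facts about the metric

Let $\mathsf h$ be a whole-plane GFF plus a random continuous function. By [DG2], $D_{\mathsf h}$ is a length metric and a measurable function of $\mathsf h$, and it has the following properties.

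- *Locality.* For deterministic open $O$, the internal metric $D_{\mathsf h}(\cdot,\cdot\,;O)$ is determined by $\mathsf h|_O$.
- *Weyl scaling.* Adding a continuous function $f$ to $\mathsf h$ multiplies the length of a path in $O$ by a factor between $e^{\xi\inf_Of}$ and $e^{\xi\sup_Of}$.
- *Covariance.* For fixed $r>0$ and $z$, a.s. $D_{\mathsf h}(r\cdot+z,r\cdot+z)=r^{2\xi}D_{\mathsf h(r\cdot+z)}$.

By [DG1, Theorem 1.7], the metric induces the Euclidean topology. By [DG1, Lemma 2.1 and the comment after it], the $D_h$-distances across and around a fixed annulus have all positive moments. The distance *around* an annulus is the infimum of the lengths of paths in it that separate its boundary circles. We call such paths loops.

### 2.2 Decomposition of the field

Let $\kappa\ge0$ be smooth, radial and supported in $B(0,1/2)$, with $\int\kappa^2=1$. Put $\rho=\kappa*\kappa$. Let $Y_i$, $i\in\mathbb Z$, be independent smooth centered Gaussian fields with
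$$\mathbb E\,Y_i(z)Y_i(w)=\int_{2^i}^{2^{i+1}}\rho(v(z-w))\,\frac{dv}v .$$
Each $Y_i$ is stationary, has the law of $Y_0(2^i\cdot)$, and has range of dependence at most $2^{-i}$. For $n\ge0$, set $\mathcal F_n=\sigma(Y_i:i<n)$ and
$$X_n=\sum_{0\le i<n}Y_i,\qquad X^{(n)}=\sum_{i\ge n}Y_i,\qquad X=X^{(0)},\qquad f=\sum_{i<0}(Y_i-Y_i(0)).$$
The series for $X^{(n)}$ converges as a distribution. The series for $f$ converges locally uniformly, since on a bounded set its $i$th term has expected supremum norm $O(2^i)$.

As $m\to\infty$,
$$\int_{2^{-m}}^\infty\rho(vz)\,\frac{dv}v=-\log|z|+m\ell+\text{const}+o(1).$$
So $\tilde h=X+f$ is a whole-plane GFF modulo constants. We take $h=\tilde h-\tilde h_1(0)$, where $\tilde h_1(0)$ is the average on the unit circle. Then $\tilde h$ and each $X^{(n)}$ are GFFs plus continuous functions, and §2.1 applies to them.

Define
$$S_n(z)=2\ell n-X_n(z),\qquad \mathcal E_n(z)=e^{2X_n(z)-2\ell n}=4^ne^{-2S_n(z)},\qquad M_n(dz)=\mathcal E_n(z)\,dz.$$
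The Seneta–Heyde theorem of Duplantier, Rhodes, Sheffield and Vargas [DRSV1, DRSV2] states that
$$\sqrt{\ell n}\,M_n\to\mu_X\quad\text{vaguely, in probability},\tag{1}$$
where $\mu_X$ is locally finite and a.s. charges every nonempty open set. By stationarity and Fubini, a fixed Lebesgue-null Borel set is a.s. $\mu_X$-null.

We put $\mu_h=e^{2(h-X)}\mu_X$. Up to a deterministic factor this is the usual critical LQG measure (see [P]). The proofs use only the definition just given.

To control oscillations, put
$$g_i(z)=10\cdot2^{-i}\sup_{B(z,5\cdot2^{-i})}|\nabla Y_i|,\qquad G_k(z)=\sum_{0\le i<k}2^{i-k}g_i(z).$$
The oscillation of $S_k$ on $B(z,5\cdot2^{-k})$ is at most $G_k(z)$. For fixed $z$, the pairs $(S_{i+1}-S_i,g_i)$ are i.i.d., and $g_i$ has a Gaussian tail by Fernique's theorem. By convexity, for $a\ge0$,
$$e^{aG_k}\le2^{-k}+\sum_{0\le i<k}2^{i-k}e^{ag_i}.\tag{2}$$
Independence then gives
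$$\mathbb E\,e^{-aS_k+aG_k}\le C_a\,\mathbb E\,e^{-aS_k}=C_a2^{k(a^2/2-2a)}.\tag{3}$$

For bounded $V$, a covering argument gives $\mathbb P(\sup_Vg_i>n)\le C4^ie^{-cn^2}$. By Borel–Cantelli,
$$\mathcal G_n:=\{\sup\nolimits_VG_n\le n\}\in\mathcal F_n\quad\text{occurs a.s. for all large }n.\tag{4}$$
On $\mathcal G_n$ we have $|\nabla S_n|\le n2^n$ on $V$.

### 2.3 The tilted walk

Let $\mathbb P_z$ be the law under which the $Y_i$ are independent and, for $i\ge0$, the law of $Y_i$ is weighted by $e^{2Y_i(z)-2\ell}$. Its density on $\mathcal F_n$ is $\mathcal E_n(z)$. Under $\mathbb P_z$, the pairs $(S_{i+1}(z)-S_i(z),g_i(z))$ are still i.i.d. with Gaussian tails, and $S_k(z)$ is a random walk with $N(0,\ell)$ steps.

**Lemma 1.** Let $u\ge0$, $W_k=u+S_k(z)$ and $\sigma=\min\{k:W_k<0\}$. With constants independent of $u$:

(a) $\mathbb E_ze^{-2W_\sigma}\le C$ and $\mathbb E_z\sum_{k\le\sigma}e^{-W_k+6G_k}\le C$. In particular, $\mathbb E_ze^{6G_\sigma}\le C$.

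(b) $\mathbb P_z(\#\{k<\sigma:W_k\le2j\}\ge j^4)\le Ce^{-cj^2}$ for integers $j\ge1$.

(c) For $n\ge2$ and $v>0$,
$$\mathbb P_z(\sigma>n)\le \frac{C(1+u)}{\sqrt n},\qquad \mathbb P_z(\sigma>n,\,W_n\le v)\le \frac{C(1+u)v}n,\qquad \mathbb E_z[W_n;\sigma>n]\le u+C.$$

*Proof.* (a) Let $\zeta\sim N(0,\ell)$. For $x\ge0$, the law of $\zeta-x$ given $\zeta>x$ is stochastically dominated by $|\zeta|$. Hence so is $-W_\sigma$, which gives the first bound.

Since $\mathbb Ee^{-\zeta}=\sqrt2$, optional stopping gives
$$(\sqrt2-1)\,\mathbb E_z\sum_{i<\sigma\wedge n}e^{-W_i}=\mathbb E_ze^{-W_{\sigma\wedge n}}-e^{-u}\le C.$$
For $i<k$, independence of the increments gives
$$\mathbb E_z[e^{-W_k+6g_i};k\le\sigma]\le C2^{(k-i)/2}\,\mathbb E_z[e^{-W_i};i<\sigma].$$
Also $2^{-k}\mathbb E_ze^{-W_k}\le2^{-k/2}$. Now apply (2) and sum over $k$ and $i$.

(b) From any point of $[0,2j]$, the walk is negative $j^2$ steps later with probability at least $c$. Apply the strong Markov property at every $j^2$-th visit to $[0,2j]$.

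(c) The first bound is the standard ballot estimate. For the second, apply the first at time $\lfloor n/2\rfloor$, and note that the remaining increment has density at most $C/\sqrt n$. The third follows from $\mathbb E_zW_{\sigma\wedge n}=u$ and $\mathbb E_z|W_\sigma|\le C$. ∎

### 2.4 Squares

In §§2.4–6, distances and diameters refer to $D=D_X$.

A *square of generation $k\ge0$* is a closed axis-parallel square $Q$ of side $r=2^{-k}$. It is *dyadic* if its corners lie in $2^{-k}\mathbb Z^2$. Its four quarters are its children. A *line of descent* is a sequence of squares, each a child of the previous one.

Let $z_Q$ be the center of $Q$, let $B_Q=B(z_Q,4r)$, and define
$$H(Q)=\sup_{z,w\in Q}D(z,w;B_Q),$$
$$L(Q)=D\big(\text{around }\{2r<|\cdot-z_Q|<3r\}\big)+D\big(\text{across }\{r/2<|\cdot-z_Q|<3r\}\big).$$
Let $\hat Q$ be the concentric square of side $8r$.

**Lemma 2.** Let $Q$ have generation $k$.

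(a) $\operatorname{diam}Q\le H(Q)\le\operatorname{diam}Q+L(Q)$.

(b) $H(Q)\le5\sup\sum_iL(Q_i)$, where the supremum is over infinite lines of descent starting at $Q$.

(c) For $m\ge k\vee3$, we have $H(Q)\le5\sum_PL(P)+2\max_PH(\hat P)$. The sum is over $Q$ and its descendants of generation at most $m$. The maximum is over those of generation $m$.

*Proof.* (a) A path between points of $Q$ that leaves $B_Q$ meets every loop in the first annulus. Replace the part between its first and last visits to a nearly shortest loop by an arc of that loop.

(b), (c) For each square $P$, let $\Gamma(P)\subset\hat P$ be the union of a loop and a crossing as in the definition of $L(P)$, with total length at most $2L(P)$. The crossing meets the loop of $P$ and the loop of each child of $P$. So the sets $\Gamma(Q_i)$ along a line of descent form a connected chain, which shrinks to the point $z\in\bigcap_iQ_i$.

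Fix $o\in\Gamma(Q)$. By continuity of $D$, we get $D(o,z)\le2\sum_iL(Q_i)$. Alternatively, we can stop the chain at its square $P$ of generation $m$ and add $\operatorname{diam}\hat P$. Both claims now follow from the triangle inequality and (a). ∎

Let $\Phi\in\{H,L\}$, and let $Q$ have generation at least $n$. Write $\Phi^{(n)}(Q)$ for $2^{2\xi n}$ times the quantity $\Phi(Q)$ computed with $X^{(n)}$ in place of $X$. By §2.1, $\Phi^{(n)}(Q)$ is determined by $X^{(n)}|_{B_Q}$. The family $(\Phi^{(n)}(Q))_Q$ is independent of $\mathcal F_n$ and has the law of $(\Phi(2^nQ))_Q$. Weyl scaling gives
$$e^{-\xi\sup_{B_Q}S_n}\,\Phi^{(n)}(Q)\le\Phi(Q)\le e^{-\xi\inf_{B_Q}S_n}\,\Phi^{(n)}(Q).\tag{5}$$

The field $h-X$ is continuous and Gaussian. So §2.1 and Hölder's inequality show that $L([0,1]^2)$ has all positive moments. Since $\xi d=2$, (3) and (5) give, for $Q$ of generation $k$,
$$\mathbb EL(Q)^d\le C4^{-k},\qquad\mathbb EL(Q)^{2d}\le C.\tag{6}$$

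The positive local quantity $D(z_Q,\partial Q)$ also satisfies (5). Hence there is $c_0>0$ such that, for all $k$ and all $Q$ of generation $k$,
$$\mathbb P\big(\operatorname{diam}Q\ge c_0e^{-\xi\sup_{B_Q}S_k}\,\big|\,\mathcal F_k\big)\ge\tfrac12.\tag{7}$$

Finally, put $p_k(y)=\mathbb P(H([0,2^{-k}]^2)>y)$.

## 3. A sharp upper bound for the tail

**Proposition 3.** For all $k\ge0$ and $y>0$, we have $p_k(y)\le C4^{-k}y^{-d}$. Moreover, $\inf_k\inf_VS_k>-\infty$ a.s. for every bounded $V$.

*Proof.* Fix $u\ge0$ and write $W_k=u+S_k$. For a dyadic square $Q\subset[0,1]^2$ of generation $k$, let $W^-(Q)$ and $W^+(Q)$ be the infimum and supremum of $W_k$ on $B_Q$. Then $W^+(Q)-W^-(Q)\le G_k(z)$ for $z\in Q$.

Call $Q$ *regular* if $W^+(Q)\le2W^-(Q)$. This forces $W^-(Q)\ge0$. Call $Q$ *accessible* if all its strict ancestors in $[0,1]^2$ are regular. In that case $k\le\sigma$ for the walk at any $z\in Q$.

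For almost every $z$, let $Q_k(z)$ be the dyadic square of generation $k$ containing $z$. If $\Psi(Q)\ge0$ is $\mathcal F_k$-measurable whenever $Q$ has generation $k$, then changing measure gives
$$\mathbb E\sum_Q\Psi(Q)=e^{-2u}\int_{[0,1]^2}\mathbb E_z\sum_{k\ge0}e^{2W_k(z)}\Psi(Q_k(z))\,dz.\tag{8}$$
We show that each of three kinds of bad squares has expected number at most $Ce^{-2u}$.

*(i) Accessible irregular squares.* Here $W^-<W^+-W^-\le G_k(z)$, so $W_k(z)\le2G_k(z)$. Thus $e^{2W_k}\le e^{-W_k+6G_k}$. Apply (8) and Lemma 1(a).

*(ii) Accessible squares with $L^{(k)}(Q)>e^{\xi W^-(Q)/2}$, where $k$ is the generation of $Q$.* By Markov's inequality with exponent $3d$, the conditional probability of this inequality given $\mathcal F_k$ is at most
$$Ce^{-3W^-(Q)}\le Ce^{-3W_k(z)+3G_k(z)}.$$
Apply (8) and Lemma 1(a) again.

*(iii) Accessible regular squares that are, for some integer $j\ge1$, the $j^4$-th square on their line of descent with $W^-\le j$.* Fix $j$ and $z$. At most one $Q_k(z)$ qualifies. If one does, regularity shows that $W_k(z)\le2j$ and that the walk visits $[0,2j]$ at least $j^4$ times before $\sigma$. By (8) and Lemma 1(b), the expected number is at most $Ce^{-2u}\sum_je^{4j-cj^2}$.

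So with probability at least $1-Ce^{-2u}$ there is no bad square. On this event every square is regular, and so $S_k\ge-u$ on $[0,1]^2$ for all $k$. With stationarity, this proves the second assertion.

On the same event, (5) gives, along every line of descent,
$$\sum_kL(Q_k)\le e^{\xi u}\sum_ke^{-\xi W^-(Q_k)/2}\le e^{\xi u}\sum_{j\ge1}j^4e^{-\xi(j-1)/2}\le Ce^{\xi u}.$$
Lemma 2(b) now yields $p_0(y)\le Cy^{-d}$ for all $y>0$. For $Q$ of generation $k$, (5) and (3) then give
$$p_k(y)\le Cy^{-d}\,\mathbb Ee^{-2\inf_{B_Q}S_k}\le C4^{-k}y^{-d}.\qquad∎$$

## 4. Finding high points of the field

**Lemma 4.** Let $0\le n<N$ be integers, $a\in\mathbb R$ and $K,\beta>0$. Let $A$ be a bounded $\mathcal F_n$-measurable random Borel set on which $S_n\ge a$. Put $\tau(z)=\min\{k\ge n:S_k(z)<a\}$, and suppose that
$$\mathbb P_z\big(\tau(z)\le N,\ G_{\tau(z)}(z)\le K\,\big|\,\mathcal F_n\big)\ge\beta\quad\text{on }\{z\in A\}.$$
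Let $E\in\mathcal F_N$ be the event that, for some $k\in(n,N]$, a dyadic square $Q$ of generation $k$ meets $A$ and satisfies $\sup_{B_Q}S_k\le a+K$. Then, with $c$ independent of all these parameters,
$$\mathbb P(E\mid\mathcal F_n)\ge c\beta^2\min\{1,\ e^{2a}M_n(A)\}.$$

*Proof.* All expectations are conditional on $\mathcal F_n$. Let $\mathcal E_k^*(z)=\mathcal E_{k\wedge\tau(z)}(z)$ and
$$Z=\int_A\mathcal E^*_N(z)\,\mathbf 1\{\tau(z)\le N,\ G_{\tau(z)}(z)\le K\}\,dz.$$
Then $\{Z>0\}\subset E$ and $\mathbb EZ\ge\beta M_n(A)$.

Let $k\ge n$ and $|z-w|\ge2^{-k}$. For $i\ge k$, the variables $Y_i(z)$ and $Y_i(w)$ are independent. So $(\mathcal E_i^*(z)\mathcal E_i^*(w))_{i\ge k}$ is a nonnegative martingale, and it is constant after time $\tau(z)\vee\tau(w)$. The contribution of $(z,w)$ to $\mathbb EZ^2$ is therefore at most $\mathbb E[\mathcal E_k^*(z)\mathcal E_k^*(w)]$.

Use $k=n$ when $|z-w|\ge2^{-n}$. Otherwise use the $k>n$ with $2^{-k}\le|z-w|<2^{1-k}$, together with $2xy\le x^2+y^2$. This gives
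$$\mathbb EZ^2\le M_n(A)^2+C\int_A\sum_{k>n}4^{-k}\,\mathbb E[\mathcal E_k^*(z)^2]\,dz.$$
Since $\mathbb E[\mathcal E_k^*(z)^2]=\mathcal E_n(z)\,\mathbb E_z\mathcal E_k^*(z)$, the integrand equals
$$\mathcal E_n(z)\,\mathbb E_z\Big[\sum_{n<k<\tau}e^{-2S_k}+\tfrac43e^{-2S_\tau}\Big].$$
Lemma 1(a), applied to the walk $S_{n+\cdot}-a$, bounds this by $Ce^{-2a}\mathcal E_n(z)$. Thus
$$\mathbb EZ^2\le M_n(A)^2+Ce^{-2a}M_n(A).$$
Conclude using $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. ∎

As a first application, take $n=0$, $A=(0,1)^2$, $a=-u\le0$ and $\beta=1/2$. By Lemma 1(a) and recurrence, the hypothesis holds with $K$ independent of $u$ and $N=N(u)$ large.

On $E$, select a qualifying square of least generation, breaking ties deterministically, and apply (7). We obtain
$$\mathbb P\big(\operatorname{diam}[0,1]^2\ge c_0e^{\xi(u-K)}\big)\ge ce^{-2u}.$$
Hence
$$\liminf_{y\to\infty}y^dp_0(y)>0.\tag{9}$$

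## 5. The exact tail

Two different squares are rarely both large, even when they touch.

**Lemma 5.** For distinct dyadic squares $Q,Q'$ of the same generation $k\ge0$, and all $y>0$,
$$\mathbb P(H(Q)>y,\ H(Q')>y)\le Cy^{-d-1/8}.$$

*Proof.* We may assume that $y$ is large. Choose $m\ge3$ with $2^m\le y^{1/8}<2^{m+1}$. If $k\ge m$, Proposition 3 suffices, so let $k<m$.

Let $\Lambda$ be the sum of $L$ over $Q$, $Q'$ and their descendants of generation at most $m$. By (6) and Minkowski's inequality,
$$\mathbb P(5\Lambda>y/2)\le C(4^m/y)^{2d}\le Cy^{-3d/2}.$$
Outside this event, if both $H(Q)$ and $H(Q')$ exceed $y$, Lemma 2(c) gives descendants $P\subset Q$ and $P'\subset Q'$ of generation $m$ with $H(\hat P),H(\hat P')>y/4$.

At most $C2^m$ choices of $P$ lie within Euclidean distance $100\cdot2^{-m}$ of $\partial Q$. By Proposition 3, they contribute probability at most $C2^{-m}y^{-d}$.

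For any other $P$, the balls $B_{\hat P}$ and $B_{\hat P'}$ are more than $2^{-(m-3)}$ apart. So $H^{(m-3)}(\hat P)$ and $H^{(m-3)}(\hat P')$ are independent. By (5) and Proposition 3, the pair $(P,P')$ contributes at most
$$Cy^{-2d}\,\mathbb E\big[e^{-2\inf_{B_{\hat P}}S_{m-3}}\,e^{-2\inf_{B_{\hat P'}}S_{m-3}}\big]\le Cy^{-2d}.$$
The last step uses Cauchy–Schwarz and (3) with $a=4$. There are at most $16^m\le y^{1/2}$ pairs. Since $d>1$, all three contributions are $O(y^{-d-1/8})$. ∎

**Proposition 6.** There are $c_*\in(0,\infty)$ and $\delta>0$ such that
$$\lim_{y\to\infty}\ \sup_{k\ge0:\ 2^k\le y^\delta}\big|4^ky^dp_k(y)-c_*\big|=0.$$

*Proof.* **Step 1: the tail is almost additive.** Let $Q=[0,1]^2$, and let $P_1,\dots,P_{4^k}$ be its descendants of generation $k$. By Lemma 2(a) and the triangle inequality,
$$\max_i\big(H(P_i)-L(P_i)\big)\le H(Q)\le L(Q)+\sum_iH(P_i).$$

Let $1\le v\le y$. By Lemma 5 and (6), outside an event of probability at most $C16^kv^{-d-1/8}$, at most one $H(P_i)$ exceeds $v$, and none of $L(Q),L(P_i)$ does. In that case
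$$|H(Q)-\max_iH(P_i)|\le4^kv.$$
Bonferroni's inequality and Lemma 5 also give
$$\big|\mathbb P(\max_iH(P_i)>y)-4^kp_k(y)\big|\le C16^kv^{-d-1/8}.$$

Choose $\delta>0$ so small that $(1-3\delta)(d+\frac18)\ge d+5\delta$, and take $v=y^{1-3\delta}$. For large $y$ and $2^k\le y^\delta$, we obtain
$$p_0(y+y^{1-\delta})-Cy^{-d-\delta}\le4^kp_k(y)\le p_0(y-y^{1-\delta})+Cy^{-d-\delta}.\tag{10}$$
In view of (9) and (10), it remains to show that $y^dp_0(y)$ converges.

**Step 2: an approximate convolution equation.** Put $F_k(u)=4^ke^{2u}p_k(e^{\xi u})$ and $F=F_0$. By Proposition 3, these functions are uniformly bounded on $\mathbb R$. Let $\nu$ be the $N(0,\ell)$ density, and let $b=\xi\delta/4$. We claim that
$$F(u)=(\nu*F)(u)+O(e^{-bu})\qquad(u\to\infty).\tag{11}$$

For large $u$, let $\varepsilon=e^{-bu}$ and $k=\lfloor2bu\rfloor$. Then $2^{k+1}\le\varepsilon^{-2}$ and $2^{-k}u\le\varepsilon$. If $w\ge u/2$, then $y=e^{\xi w}$ satisfies $y^\delta\ge\varepsilon^{-2}$. So (10) gives
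$$F(w+\varepsilon)-C\varepsilon\le F_j(w)\le F(w-\varepsilon)+C\varepsilon\qquad(w\ge u/2,\ j\in\{k,k+1\}).\tag{12}$$

Let $S=S_1(0)$ and $\Omega=\{|S|\le u/4,\ g_0(0)\le u\}$. Under both $\mathbb P$ and $\mathbb P_0$, the complement of $\Omega$ has probability at most $Ce^{-cu^2}$.

Let $P=[0,2^{-k-1}]^2$. On $\Omega$, we have $|S_1-S|\le2^{-k}u\le\varepsilon$ throughout $B_P$. Applying (5) with $n=1$ gives, for $|w-u|\le1$,
$$\mathbb E\big[p_k(e^{\xi(w+S+\varepsilon)});\Omega\big]\le p_{k+1}(e^{\xi w})\le\mathbb E\big[p_k(e^{\xi(w+S-\varepsilon)});\Omega\big]+Ce^{-cu^2}.$$
Multiply by $4^{k+1}e^{2w}$, which is $e^{O(u)}$. Since $4e^{-2S}$ is the density of $\mathbb P_0$ on $\mathcal F_1$, we get
$$\mathbb E_0[F_k(w+S+\varepsilon);\Omega]-C\varepsilon\le F_{k+1}(w)\le\mathbb E_0[F_k(w+S-\varepsilon);\Omega]+C\varepsilon.$$
Under $\mathbb P_0$, $S$ has density $\nu$. So (12) yields
$$(\nu*F)(w+2\varepsilon)-C\varepsilon\le F_{k+1}(w)\le(\nu*F)(w-2\varepsilon)+C\varepsilon.$$
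By (12) again,
$$F_{k+1}(u+\varepsilon)-C\varepsilon\le F(u)\le F_{k+1}(u-\varepsilon)+C\varepsilon.$$
Since $F$ is bounded, $\nu*F$ is Lipschitz, and (11) follows.

**Step 3: convergence.** Let $\chi(x)=\mathbb E(\zeta-|x|)^+$, where $\zeta\sim N(0,\ell)$. Then $\chi\in L^1$ and $\chi''=\nu-\delta_0$ as distributions. Its Fourier transform is $(1-e^{-\ell s^2/2})/s^2$, with value $\ell/2$ at $s=0$, and so has no real zero.

By (11), $(\chi*F)''=O(e^{-bu})$. Hence $(\chi*F)'$ converges exponentially fast to a constant. That constant is zero, because $\chi*F$ is bounded. Therefore $\chi*F$ converges at $+\infty$.

Wiener's Tauberian theorem [Wi] states that if $F$ is bounded and measurable, $\chi\in L^1$ has nonvanishing Fourier transform, and $\chi*F$ converges at $+\infty$, then $\psi*F$ converges at $+\infty$ for every $\psi\in L^1$. So $\nu*F$ converges, and by (11) so does $F$. ∎

## 6. Proof of Theorem A

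Both $D_h$ and $D_X$ are length metrics inducing the Euclidean topology. For either metric, nearly shortest paths between close points of $U$ stay in a bounded neighborhood of $U$. By Weyl scaling, the two moduli are comparable for large $t$, up to a random constant. It therefore suffices to treat the modulus of $D_X$ on $U$, which we denote by $\omega$.

By monotonicity, $I(\phi)<\infty$ if and only if $\sum_k2^{-k/2}\phi(2^k)^{-d}<\infty$.

For a disc $V$, define
$$\mathcal B_n^u=\{S_k\ge-u\text{ on }V\text{ for all }k\le n\}\in\mathcal F_n.$$
By Proposition 3, $\mathbb P(\bigcap_n\mathcal B_n^u)\to1$ as $u\to\infty$. Changing measure and using Lemma 1(c) gives, for $n\ge2$ and $R>0$,
$$\mathbb E[M_n(V);\mathcal B_n^u]\le C_un^{-1/2},\tag{13}$$
$$\mathbb E[M_n(V\cap\{S_n\le n^{1/4}\});\mathcal B_n^u]\le C_un^{-3/4},\tag{14}$$
$$\mathbb E[M_n(V\cap\{S_n>R\sqrt n\});\mathcal B_n^u]\le C_uR^{-1}n^{-1/2}.\tag{15}$$
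In the rest of this section, $n$ runs over large powers of $2$.

### The convergent case

Let $V$ contain the $10$-neighborhood of $U$. Consider the dyadic squares $Q$ of generation $2n$ that meet $\overline U$. On $\mathcal G_n$, the oscillation of $S_n$ on each $B_Q$ is bounded by a constant. So (5) and Proposition 3 give, on $\mathcal G_n$,
$$\mathbb P(H(Q)>y\mid\mathcal F_n)\le C4^{-n}y^{-d}e^{-2\inf_{B_Q}S_n}\le Cy^{-d}M_n(Q).$$

Two points at distance at most $e^{-2n}$ lie in equal or touching squares. Hence $\omega(2n)\le2\max_QH(Q)$. By (13), for any $\varepsilon>0$,
$$\mathbb P\big(\{\omega(2n)>\varepsilon\phi(4n)\}\cap\mathcal G_n\cap\mathcal B_n^u\big)\le C_{u,\varepsilon}\,n^{-1/2}\phi(4n)^{-d}.$$
This is summable when $I(\phi)<\infty$.

Apply Borel–Cantelli and (4), and then let $u\to\infty$. Almost surely, for all large $n$ and all $t\in[2n,4n]$,
$$\omega(t)\le\omega(2n)\le\varepsilon\phi(4n)\le\varepsilon\phi(t).$$
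Since $\varepsilon$ is arbitrary, $\omega(t)/\phi(t)\to0$ a.s.

### The divergent case

Now let $V$ be an open disc with $\overline V\subset U$, and fix $\varepsilon\in(0,1)$. Put
$$A_n=\{z\in V:\ n^{1/4}\le S_n(z)\le R\sqrt n,\ G_n(z)\le n\},\qquad J_n=\{M_n(A_n)\ge\eta/\sqrt n\}.$$
By (1), (4), (14), (15) and $\mu_X(V)>0$, we can choose $R$ and $\eta\in(0,1)$ so that $\mathbb P(J_n)\ge1-\varepsilon$ for all large $n$.

Fix $\lambda\ge1$, and define $a_n$ and $q_n$ by
$$e^{2a_n}=\min\{\sqrt n,\ (\lambda\phi(n/2))^{-d}\},\qquad q_n=e^{2a_n}/\sqrt n\le1.$$
Then $|a_n|=O(\log n)$. Since $I(\phi)=\infty$, we have $\sum_nq_n=\infty$.

We check the hypothesis of Lemma 4 with $A=A_n$, $a=a_n$ and $N=2n$. For large $n$ and $z\in A_n$, we have $n^{1/4}/2\le S_n(z)-a_n\le2R\sqrt n$. Under $\mathbb P_z(\cdot\mid\mathcal F_n)$:

- The event $\{\tau\le2n\}$ has probability at least $3\beta:=\mathbb P(\zeta<-2R)$, where $\zeta\sim N(0,\ell)$.
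- The event $\{\tau\le n+\log_2n\}$ has probability at most $\beta$ for large $n$, by Kolmogorov's maximal inequality.
- The event $\{\sum_{n\le i<\tau}2^{i-\tau}g_i>K-1\}$ has probability at most $\beta$ for some $K=K(R)$, by Lemma 1(a) for the walk restarted at time $n$.

If the first event occurs and the other two do not, then $G_\tau\le2^{n-\tau}G_n+K-1\le K$. So Lemma 4 applies. It gives events $E_n\in\mathcal F_{2n}$ with
$$\mathbb P(E_n\mid\mathcal F_n)\ge c\beta^2\eta\,q_n\mathbf 1_{J_n}.$$

The sum $\sum_nq_n\mathbf 1_{J_n}$ diverges with probability at least $1-\varepsilon$. Otherwise it would be at most some constant $T$ on an event $B$ with $\mathbb P(B)>\varepsilon$, and then
$$T\ge\sum_nq_n\mathbb P(B\cap J_n)\ge\sum_nq_n(\mathbb P(B)-\varepsilon)=\infty.$$
By the conditional Borel–Cantelli lemma, infinitely many $E_n$ occur with probability at least $1-\varepsilon$.

Suppose that a square $Q$ of generation $k\in(n,2n]$ witnesses $E_n$. For large $n$, it lies in $U$ and has Euclidean diameter at most $e^{-n/2}$. By (7), given $\mathcal F_k$, with probability at least $1/2$,
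$$\omega(n/2)\ge c_0e^{-\xi(a_n+K)}\ge c_0e^{-\xi K}\lambda\,\phi(n/2).\tag{16}$$

Let $\Omega_m$ be the event that (16) holds for some $n\ge m$. If infinitely many $E_n$ occur, then $\mathbb P(\Omega_m\mid\mathcal F_k)\ge1/2$ for infinitely many $k$. By Lévy's zero–one law, $\Omega_m$ then a.s. occurs. This holds for every $m$, so
$$\mathbb P\Big(\limsup_{t\to\infty}\frac{\omega(t)}{\phi(t)}\ge c_0e^{-\xi K}\lambda\Big)\ge1-\varepsilon.$$
The constant $K$ does not depend on $\lambda$. Let $\lambda\to\infty$ and then $\varepsilon\to0$. ∎

## 7. Proof of Theorem B

Adding a random constant $s$ to the field multiplies $\omega_U^d$ and the measure by the same factor $e^{2s}$. It therefore suffices to prove stable convergence for $\tilde h=X+f$ and $\tilde\mu=e^{2f}\mu_X$. Write $\tilde H,\tilde L,\tilde\omega$ for the quantities computed with $\tilde h$. Recall that $f$ is $\mathcal F_0$-measurable.

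Let $\mathcal Q_m^-$ be the family of dyadic squares of generation $m$ contained in $U$. Let $\mathcal Q_m^+$ be the family of those meeting $\overline U$. Below, $\mathcal Q_m$ denotes either family, and $m\to\infty$.

**Step 1: conditional intensities.** Fix $x>0$ and put
$$j=\lceil2\log_2m\rceil,\qquad n=m-j,\qquad y=x(\ell m)^{-\xi/4}.$$
For $Q\in\mathcal Q_m$, define the $\mathcal F_n$-measurable variables
$$y_Q=y\,e^{\xi(S_n-f)(z_Q)},\qquad w_Q=4^{-j}y_Q^{-d}.$$

By (4) and the continuity of $f$, the oscillation of $S_n-f$ on $B_Q$ is a.s. at most $8n2^{-j}+o(1)=o(1)$, uniformly in $Q$. Hence, a.s. and uniformly in $Q$,
$$\frac{\tilde H(Q)}y=(1+o(1))\frac{H^{(n)}(Q)}{y_Q},\qquad\frac{\tilde L(Q)}y=(1+o(1))\frac{L^{(n)}(Q)}{y_Q},\tag{17}$$
and
$$w_Q=(1+o(1))\,x^{-d}\sqrt{\ell n}\int_Qe^{2f}\,dM_n.$$
Since $\tilde\mu(\partial U)=0$ a.s., (1) gives
$$\sum_{Q\in\mathcal Q_m}w_Q\to x^{-d}\tilde\mu(U)\quad\text{in probability}.\tag{18}$$

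Call $Q$ *typical* if $S_n(z_Q)\ge n^{1/4}/2$. For large $m$, the other squares lie in $\{S_n\le n^{1/4}\}$. By (14), their total weight $\sum w_Q$ tends to zero in probability. For any $\varepsilon>0$, Proposition 3 and (6) give
$$\mathbb P\big(H^{(n)}(Q)\vee L^{(n)}(Q)>\varepsilon y_Q\,\big|\,\mathcal F_n\big)\le C_\varepsilon w_Q.$$
So the atypical squares can be discarded in Steps 2 and 3.

Almost surely, for large $m$, every typical square has $y_Q\ge y_*:=\exp(n^{1/5})$. Since $2^j\le2m^2$, Proposition 6 gives, uniformly over typical $Q$,
$$\mathbb P(H^{(n)}(Q)>y_Q\mid\mathcal F_n)=p_j(y_Q)=(c_*+o(1))\,w_Q.\tag{19}$$

**Step 2: Poisson approximation.** Write $Q\sim Q'$ if $|z_Q-z_{Q'}|\le9\cdot2^{-n}$. Each $Q$ has at most $C4^j$ such neighbors, including itself. By the finite range of $X^{(n)}$, the variable $H^{(n)}(Q)$ is independent of the family $(H^{(n)}(Q'))_{Q'\not\sim Q}$.

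We use [AGG, Theorem 1] in the following form. If each indicator $I_Q$ is independent of $(I_{Q'})_{Q'\not\sim Q}$, then
$$\Big|\mathbb P\Big(\sum_QI_Q=0\Big)-e^{-\sum_Q\mathbb EI_Q}\Big|\le\sum_{Q\sim Q'}\mathbb EI_Q\,\mathbb EI_{Q'}+\sum_{Q\sim Q',\,Q\ne Q'}\mathbb E[I_QI_{Q'}].$$
Apply this conditionally on $\mathcal F_n$ to $I_Q=\mathbf 1\{H^{(n)}(Q)>y_Q\}$, for typical $Q$.

The first error sum is at most $Cy_*^{-d}\sum_Qw_Q$, which tends to zero in probability. For the second, Lemma 5 gives, for distinct typical $Q,Q'$ and any $\varepsilon>0$,
$$\begin{aligned}\mathbb P\big(H^{(n)}(Q)>\varepsilon y_Q,\ H^{(n)}(Q')>\varepsilon y_{Q'}\,\big|\,\mathcal F_n\big)&\le C_\varepsilon(y_Q\wedge y_{Q'})^{-d-1/8}\\&\le C_\varepsilon4^jy_*^{-1/8}(w_Q+w_{Q'}).\end{aligned}$$
The sum of these probabilities over neighboring pairs is at most
$$C_\varepsilon16^jy_*^{-1/8}\sum_Qw_Q\to0\quad\text{in probability}.\tag{20}$$

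Together with (18) and (19), this shows that
$$\mathbb P\big(H^{(n)}(Q)\le y_Q\text{ for all }Q\in\mathcal Q_m\,\big|\,\mathcal F_n\big)\to e^{-c_*x^{-d}\tilde\mu(U)}$$
in probability, and hence in $L^1$. We may multiply by the indicator of any event in $\bigcup_k\mathcal F_k$ and take expectations. Such events approximate every event in $\sigma(Y_i:i\in\mathbb Z)$. Since $x$ is arbitrary, (17) gives, for both choices of sign,
$$(\ell m)^{\xi/4}\max_{Q\in\mathcal Q_m^\pm}\tilde H(Q)\longrightarrow\big(c_*\tilde\mu(U)/\mathbf e\big)^{\xi/2}\quad\text{stably}.\tag{21}$$

**Step 3: from squares to the modulus.** Define
$$R_m=\max_Q\tilde L(Q)+\max_{Q\ne Q',\ Q\cap Q'\ne\emptyset}\big(\tilde H(Q)\wedge\tilde H(Q')\big),$$
where the squares range over $\mathcal Q_m^+$. We claim that $m^{\xi/4}R_m\to0$ in probability.

For the second maximum, this follows from (17) and (20). For the first, use (17), (18) and the following consequence of (6) for typical $Q$:
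$$\mathbb P(L^{(n)}(Q)>\varepsilon y_Q\mid\mathcal F_n)\le C_\varepsilon y_Q^{-2d}\le C_\varepsilon4^jy_*^{-d}w_Q.$$

Given $t$, choose $m$ with $2^{-m-1}\le e^{-t}<2^{-m}$. Points of $U$ at distance at most $e^{-t}$ lie in equal or touching squares of $\mathcal Q_m^+$. Each square of $\mathcal Q^-_{m+2}$ has Euclidean diameter less than $e^{-t}$. By Lemma 2(a), which applies equally to $\tilde h$,
$$\max_{Q\in\mathcal Q^-_{m+2}}\tilde H(Q)-R_{m+2}\ \le\ \tilde\omega(t)\ \le\ \max_{Q\in\mathcal Q^+_m}\tilde H(Q)+R_m.$$
Multiply by $t^{\xi/4}$ and note that $\ell m/t\to1$. By (21), both bounds converge stably to $(c_*\tilde\mu(U)/\mathbf e)^{\xi/2}$, and hence so does $t^{\xi/4}\tilde\omega(t)$. ∎

## References

[AGG] R. Arratia, L. Goldstein, L. Gordon, *Two moments suffice for Poisson approximations: the Chen–Stein method*, Ann. Probab. 17 (1989).

[AHS] E. Aïdékon, Y. Hu, Z. Shi, *Boundedness of discounted tree sums*, arXiv:2409.01048.

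[BKNSW] J. Barral, A. Kupiainen, M. Nikula, E. Saksman, C. Webb, *Basic properties of critical lognormal multiplicative chaos*, Ann. Probab. 43 (2015).

[DG1] J. Ding, E. Gwynne, *The critical Liouville quantum gravity metric induces the Euclidean topology*, arXiv:2108.12067.

[DG2] J. Ding, E. Gwynne, *Uniqueness of the critical and supercritical Liouville quantum gravity metrics*, Proc. London Math. Soc. 126 (2023).

[DRSV1] B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas, *Critical Gaussian multiplicative chaos: convergence of the derivative martingale*, Ann. Probab. 42 (2014).

[DRSV2] B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas, *Renormalization of critical Gaussian multiplicative chaos and KPZ relation*, Comm. Math. Phys. 330 (2014).

[G] C. M. Goldie, *Implicit renewal theory and tails of solutions of random equations*, Ann. Appl. Probab. 1 (1991).

[HS] Y. Hu, Z. Shi, *Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees*, Ann. Probab. 37 (2009).

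[Hu] Y. Hu, *The almost sure limits of the minimal position and the additive martingale in a branching random walk*, arXiv:1211.5309.

[M] B. Mallein, *A short proof of the asymptotic of the minimum of the branching random walk after time n*, arXiv:1607.05501.

[P] E. Powell, *Critical Gaussian multiplicative chaos: a review*, arXiv:2006.13767.

[W] M. D. Wong, *Power variations of critical Gaussian multiplicative chaos and their spectral applications*, arXiv:2609.35681.

[Wi] N. Wiener, *Tauberian theorems*, Ann. of Math. 33 (1932).
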